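# Heavy Traffic Limits for Least-Workload Routing with Growing Choices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ parallel servers with Poisson arrivals of rate $n\lambda_n$, $\lambda_n\to1$, and general service times of mean one. Each job joins the smallest workload among $d_n$ randomly chosen servers. The case $d_n=n$ is the central $M/GI/n$ queue, and we determine how many choices are needed to match it in steady state. In the Halfin–Whitt regime, for every service law with finite mean, the scaled waiting times of the two systems have the same limit if and only if $d_n/\sqrt n\to\infty$. When $d_n/\sqrt n\to c\in(0,\infty)$, the limit is described by a stochastic convolution equation with a soft barrier, together with an independent logistic variable. When $\log n\ll d_n\ll\sqrt n$, the waiting time concentrates at $d_n^{-1}\log(\sqrt n/d_n)$. In heavier traffic, with spare capacity $1\ll\Delta_n\ll\sqrt n$ and a service moment of order above two, the threshold becomes $\Delta_n\log(n/\Delta_n^2)$.

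## 1. Introduction

This paper concerns randomized load balancing based on workloads. There are $n$ unit speed servers, each with its own first-in-first-out queue. Jobs arrive in a Poisson stream of rate $n\lambda_n<n$ and have i.i.d. service times of mean one. A job samples $d_n$ servers without replacement and joins the one with the least unfinished work. We call this policy $JSW(d_n)$; it is also known as $LL(d_n)$.

The policy can be run without knowing any service time. The job places a reservation at each sampled server and cancels the others when the first one reaches service [3]. This is the late binding mechanism used in cluster schedulers [20]. For $d_n=n$ the system is the $M/GI/n$ queue, in which no server idles while a job waits. Reservations are costly, so the basic question is how small $d_n$ can be while retaining the delay of this central queue, and what the delay is when $d_n$ is smaller.

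The corresponding question for the queue length policy $JSQ(d_n)$ with exponential service has been studied in depth. In the Halfin–Whitt regime $\sqrt n(1-\lambda_n)\to\beta>0$, Mukherjee, Borst, van Leeuwaarden and Whiting [19] showed that $d_n\gg\sqrt n\log n$ recovers the diffusion limit found in [7] for $d_n=n$. Bhamidi, Budhiraja and Dewaskar [4] allowed arbitrary growth of $d_n$. They obtained linear, exponential or reflected dynamics according as $d_n/\sqrt n$ tends to zero, a constant or infinity. Later stationary results for Markovian queue length policies include [17, 23, 24].

Less is known about $JSW(d)$. For fixed $d$ and fixed load, the mean field limit holds for general service times [5, 22], and it is computed in [14]. For exponential service there is a product form [3], a heavy traffic theory with $n$ fixed [6], and an analysis of the mean field delay as the load tends to one [15]. To our knowledge, the question above has not been answered in a many-server heavy traffic regime, even for exponential service.

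We answer it for general service laws. Write $\varepsilon_n=1-\lambda_n$ and $\Delta_n=n\varepsilon_n$, and suppose that $\varepsilon_n\to0$ and $\Delta_n\to\infty$. Under the moment condition stated in Section 2, we prove the following.

1. The stationary waiting time vanishes if and only if $d_n\gg\log(1/\varepsilon_n)$.
2. In the Halfin–Whitt and all lighter regimes, the scaled waiting time has an explicitly described limit whenever $d_n\varepsilon_n\to a\in(0,\infty]$.
3. In the Halfin–Whitt regime, the central queue is matched if and only if $d_n\gg\sqrt n$. For general $\Delta_n=O(\sqrt n)$, the threshold has order $\Delta_n\log(2+n/\Delta_n^2)$.

Our starting point is an idea of [4]. Near an $n$-dependent equilibrium, the probability that a sample misses all idle servers is close to an exponential function of their number. It acts as a soft barrier, which hardens into reflection as $d_n$ grows, and it can be analyzed without a coupling to the system with $d_n=n$. For $JSW(d_n)$ we show that this mechanism ties the number $I$ of idle servers to the number $Q$ of waiting jobs:
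$$e^{-d_nI/n}+e^{-d_nQ/n}\approx1. \tag{1.1}$$
Relation (1.1) comes from a pure death chain embedded in the workloads, and it does not involve the service law. Related formulas occur for greedy matchings in random bipartite graphs [18] and for Mallows permutations [2].

The Markovian equations of [4] are unavailable here. We replace them by a version of Reed's convolution equation for the central queue [21]. To work directly in steady state we use Garsia's argument for the maximal ergodic theorem [11], together with a decomposition of the noise by lags in the manner of Hannan [13].

### 1.1. Organization of the paper

Section 2 states the results. Section 3 derives the convolution equation, Section 4 proves (1.1), and Section 5 gives the stationary estimates. Sections 6–8 prove the three theorems. A maximal inequality is proved in Appendix A.

### 1.2. Notation and setup

Let $S$ be a generic service time, with law $F$ on $(0,\infty)$, tail $\bar F=1-F$ and $\mathbb ES=1$. The law may be lattice or singular.

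By [8], least-workload routing is stable if, for each nonempty set of servers, the jobs whose samples lie in that set bring work at a rate below its size. For a set of size $i$ this rate is at most $\lambda_ni$. Thus our system is positive recurrent and regenerates whenever it empties. We always use its stationary version on $\mathbb R$.

Let $I_n(t)$ be the number of idle servers, so that $\mathbb EI_n(t)=\Delta_n$. Let $w_n$ be the stationary waiting time before service, and let $w_n^{\mathrm c}$ be the same quantity for $d_n=n$. We write $\Rightarrow$ for convergence in distribution and $x_n\ll y_n$ for $x_n/y_n\to0$. For a function $z$ on $\mathbb R$, set
$$\mathcal Tz(t)=\int z(t-x)\,F(dx).$$

## 2. Main Results

**Condition 2.1.** We have $\varepsilon_n\to0$ and $\Delta_n\to\infty$. In addition, either $\sup_n\sqrt n/\Delta_n<\infty$, or $\mathbb ES^q<\infty$ for some $q>2$.

Thus only a finite mean is required in the Halfin–Whitt and lighter regimes.

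**Definition 2.2.** Let $\kappa_n=d_n/n$ and $g_n(x)=-\kappa_n^{-1}\log(1-e^{-\kappa_nx})$ for $x>0$. Following the terminology of [4], the *near fixed point* is the point $(I,Q)=(\Delta_n,g_n(\Delta_n))$ of the curve (1.1). Its waiting time is
$$w_n^*=g_n(\Delta_n)/n=-d_n^{-1}\log(1-e^{-d_n\varepsilon_n}).$$

We begin with a law of large numbers.

**Theorem 2.3.**

(a) For all $n$, $d_n$, $\lambda_n<1$ and $x\ge0$, we have $\mathbb P(w_n\le x)\le d_n\varepsilon_ne^{d_nx}$.

(b) Under Condition 2.1, $w_n\to0$ in probability if and only if
$$d_n/\log(1/\varepsilon_n)\to\infty. \tag{2.1}$$

(c) Assume Condition 2.1, (2.1), $d_n\varepsilon_n\to0$ and $\Delta_nw_n^*\to\infty$. Then $w_n/w_n^*\to1$ in probability.

Since $\Delta_nw_n^*=(\Delta_n^2/n)(w_n^*/\varepsilon_n)$, the last hypothesis of (c) is automatic when $\sqrt n/\Delta_n$ is bounded.

To describe the fluctuations, let $\xi$ be the continuous centered stationary Gaussian process with
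$$\mathbb E\,\xi(s)\xi(t)=\int_{|t-s|}^\infty\bar F(x)\,dx.$$
Let $L$ be an independent logistic variable, so that $\mathbb P(L>u)=(1+e^u)^{-1}$. For $a\in(0,\infty]$ put $\psi_a(x)=\mathbb E(x+L/a)^+$, that is,
$$\psi_a(x)=a^{-1}\log(1+e^{ax}),\qquad \psi_\infty(x)=x^+.$$
This function is convex, nondecreasing and $1$-Lipschitz, and $\psi_a(x)-x=\psi_a(-x)$. The limit equation is
$$X(t)=\sigma\xi(t)-1+\int\psi_a(X(t-x))\,F(dx),\qquad t\in\mathbb R. \tag{2.2}$$

**Proposition 2.4.** Let $\sigma\ge0$ and $a\in(0,\infty]$. The Picard iterates of (2.2), started from $\sigma\xi-1$, increase to a stationary process $X$ with $X(0)<\infty$ a.s. This is the minimal solution of (2.2). Any integrable solution that is jointly stationary with $\xi$ is a version of $X$. If $\sigma>0$, the law of $X(0)$ has no atoms.

**Theorem 2.5.** Suppose that $\varepsilon_n\to0$, $\sqrt n/\Delta_n\to\sigma\in[0,\infty)$ and $d_n\varepsilon_n\to a\in(0,\infty]$. Then the finite dimensional distributions of $I_n/\Delta_n$ converge to those of $\psi_a(-X)$. Moreover,
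$$w_n/\varepsilon_n\Rightarrow(X(0)+L/a)^+,\qquad \mathbb P(w_n>0)\to\mathbb P(X(0)+L/a>0).$$

**Remark 2.6.**

(i) In the Halfin–Whitt regime with $d_n/\sqrt n\to c$, the parameters are $\sigma=1/\beta$ and $a=c\beta$.

(ii) If $\sigma=0$ and $a<\infty$, then $X=-a^{-1}\log(e^a-1)$. The limit does not depend on $F$, and the probability of waiting tends to $e^{-a}$.

(iii) For exponential service, (2.2) becomes
$$dX=(\psi_a(-X)-1)\,dt+\sqrt2\,\sigma\,dB,$$
with $B$ a standard Brownian motion. For $\sigma>0$, the density of $X(0)$ is therefore proportional to $\exp\{-\sigma^{-2}(x+\int_x^\infty\psi_a(-y)\,dy)\}$.

(iv) For deterministic service and $a<\infty$, we have $X(0)=a^{-1}\log\sum_{l\ge1}e^{aU_l}$, where $U$ is a random walk with $N(-1,\sigma^2)$ steps. For $a=\infty$ this becomes the maximum of the walk, as in [16].

(v) For the central queue, stationary convergence was proved under conditions on $F$ in [1, 10, 12, 16], and tightness in [9]. Our subject is the case $d_n<n$, and the proofs do not use these results.

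The last theorem compares $JSW(d_n)$ with the central queue.

**Theorem 2.7.** Assume Condition 2.1 and $\Delta_n=O(\sqrt n)$, and let $D_n=\Delta_n\log(2+n/\Delta_n^2)$. Then $\{\Delta_nw_n^{\mathrm c}\}$ is tight, and no subsequence tends to zero in probability. Furthermore:

(a) If $d_n/D_n\to\infty$, the Lévy distance between the laws of $\Delta_nw_n$ and $\Delta_nw_n^{\mathrm c}$ tends to zero.

(b) If $d_n/D_n\to0$, then $\Delta_nw_n\to\infty$ in probability.

**Corollary 2.8.** Let $\sqrt n(1-\lambda_n)\to\beta\in(0,\infty)$, and let $F$ be any service law of mean one. Then $\sqrt n\,w_n$ and $\sqrt n\,w_n^{\mathrm c}$ have the same limit in distribution if and only if $d_n/\sqrt n\to\infty$.

**Remark 2.9.**

(i) Under $JSQ(d_n)$ with exponential service, a job waits with probability at least $1-d_n\varepsilon_n$, and it then waits for at least an exponential time of mean one. Vanishing delay therefore needs $d_n$ of order at least $1/\varepsilon_n$. By Theorem 2.3(b), routing by workloads reduces the required order to $\log(1/\varepsilon_n)$.

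(ii) We do not treat bounded $\Delta_n$, convergence of means, or the window $d_n\asymp D_n$ when $\Delta_n\ll\sqrt n$. When (2.1) fails we prove only the lower bound in Theorem 2.3(a).

## 3. Representation of the State Process

We drop the subscript $n$ where possible. Order the servers by workload, breaking ties by label. The choice of tie rule is immaterial because the servers are identical.

Job $j$ has arrival time $a_j$, service time $S_j$ and service start time $\alpha_j$. Let $R_j$ be the rank of the server it joins. The ranks are i.i.d. and independent of the arrival and service times, with
$$p(i):=\mathbb P(R_j>i)=\binom{n-i}{d}\Big/\binom nd,\qquad 1-\kappa i\le p(i)\le e^{-\kappa i}. \tag{3.1}$$
In the notation of [4], $p(i)=\beta_n(1-i/n)$. If $d\to\infty$, $\kappa\to0$ and $\kappa i\to v<\infty$, then $p(i)=\prod_{l<d}(1-i/(n-l))\to e^{-v}$. By monotonicity,
$$\sup_i|p(i)-e^{-\kappa i}|\to0\qquad\text{when } d\to\infty\text{ and }\kappa\to0. \tag{3.2}$$

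In the rest of Sections 3–5 we assume Condition 2.1 and (2.1), and take $n$ large. Define
$$\eta=\Big(\varepsilon+\frac1\Delta+\frac{\log(1/\varepsilon)}d\Big)^{1/2},\qquad k=\lceil2\kappa^{-1}\log(1/\varepsilon)\rceil.$$
Then $\eta\to0$ and $p(k)\le\varepsilon^2$. Using $w^*\le d^{-1}\log(1+1/(d\varepsilon))$, we also have
$$\frac{d\eta}{\log(1/\varepsilon)}\to\infty,\qquad \frac kn+w^*+\frac1d+\varepsilon+\frac1\Delta=O(\eta^2). \tag{3.3}$$

Call job $j$ *ordinary* if $R_j\le k$, and write $\sum'$ for a sum over ordinary jobs. The other jobs are rare, but under heavy tails they may wait for a very long time, so we omit them from the queue. With $\chi_j(u)=\mathbf 1\{S_j\le u\}-F(u)$, define
$$Q(t)=\sum\nolimits'_j\mathbf 1\{a_j\le t<\alpha_j\},\qquad N(t)=\sum_j\mathbf 1\{a_j\le t<a_j+S_j\}-n\lambda,$$
$$M(t)=\sum\nolimits'_j\big[\chi_j(t-a_j)-\chi_j(t-\alpha_j)\big].$$
Here $N$ is a centered $M/GI/\infty$ queue, and it does not depend on $d$. The series for $M$ converges absolutely in $L^1$, since $\chi_j(u)=0$ for $u\le0$ and $\mathbb E|\chi_j(u)|\le2\bar F(u)$.

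**Lemma 3.1.** There is a stationary process $r$ with $\mathbb E|r(0)|\le2\varepsilon\Delta$ such that
$$Q-\mathcal TQ=I-\Delta+N+M+r. \tag{3.4}$$

*Proof.* For each job,
$$\mathbf 1\{\alpha_j\le t<\alpha_j+S_j\}-\mathbf 1\{a_j\le t<a_j+S_j\}=\mathbf 1\{a_j\le t-S_j<\alpha_j\}-\mathbf 1\{a_j\le t<\alpha_j\}.$$
Summed over all jobs, the left side is $\Delta-I(t)-N(t)$. Summed over ordinary jobs, the right side is $\mathcal TQ(t)+M(t)-Q(t)$. Let $r(t)$ be the sum of the left side over the remaining jobs. These arrive at rate at most $n\varepsilon^2$, so $\mathbb E|r(t)|\le2n\varepsilon^2$. ∎

## 4. Properties of the Soft Barrier

Let $W_i(s)$ be the workload of server $i$. For $s\le0$ define
$$J(s)=\#\{i:W_i(s)\le-s\},\qquad V(s)=\sum\nolimits'_j\mathbf 1\{a_j\le s,\ \alpha_j>0\}.$$
Thus $J(s)$ counts the servers that would be idle at time $0$ if arrivals stopped at time $s$. We have $J(0)=I(0)$ and $V(0)=Q(0)$. Since Poisson arrivals see time averages,
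$$\mathbb P(w>x)=\mathbb E\,p(J(-x)),\qquad x\ge0. \tag{4.1}$$

Both $J$ and $V$ change only at arrivals. Suppose that job $j$ arrives when $J=l$.

- If $R_j>l$, then $J$ is unchanged, and $V$ increases by one if the job is ordinary.
- If $R_j\le l$, then $V$ is unchanged, and $J$ decreases by one exactly when $\alpha_j+S_j>0$.

For an arrival in $(-2\eta,0]$, the conditional probability of an increase of $V$ is therefore $(p(l)-p(k))^+$. That of a decrease of $J$ lies between $\bar F(2\eta)(1-p(l))$ and $1-p(l)$.

On a subinterval of $(-2\eta,0]$, the increment of $V-J$ is at most the number of arrivals. It is at least the number of ordinary arrivals with $S_j>2\eta$. Hence, on a deterministic subinterval of length $x$ with $nx\to\infty$,
$$\text{the increment of }V-J\text{ equals }(1+o_P(1))\,nx. \tag{4.2}$$

Let $G=\{J(-2\eta)\ge k\}$, and for $1\le l<k$ put
$$\mu_l^-=\frac{p(l)-p(k)}{1-p(l)},\qquad \mu_l^+=\frac{1}{\bar F(2\eta)(e^{\kappa l}-1)}.$$
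For $i\ge1$, let $\Sigma_i^\pm$ be a sum of independent geometric variables on $\{0,1,\dots\}$ with means $\mu_l^\pm$, $i\le l<k$. We have $\mu_l^+=|g'(l)|/\bar F(2\eta)$ and $\mu_l^+(1+\mu_l^+)\le2g''(l)/\kappa$. Both $|g'|$ and $g''$ decrease, so for $i\ge2$,
$$\mathbb E\Sigma_i^+\le g(i-1)/\bar F(2\eta),\qquad \operatorname{Var}\Sigma_i^+\le2|g'(i-1)|/\kappa. \tag{4.3}$$

**Lemma 4.1.** Let $s\in[-\eta,0]$.

(a) We have $\mathbb E[\kappa J(s);G^c]\le\varepsilon^2$ and $\mathbb P(G^c,\,V(s)<n\eta/2)\to0$.

(b) On $G$ there are random variables $\infty=\Sigma_0\ge\Sigma_1\ge\cdots$ such that
$$\Sigma_{J(s)+1}\le V(s)\le\Sigma_{J(s)}.$$
Given $G$, each $\Sigma_i$ with $i\ge1$ lies stochastically between $\Sigma_i^-$ and $\Sigma_i^+$.

*Proof.* (a) Let $\phi(l)=e^{\kappa l}-1$. By (3.1), an arrival in $(-2\eta,0]$ that finds $J=l$ lowers $\phi(J)$ in conditional mean by at least
$$\bar F(2\eta)(1-e^{-\kappa l})\,e^{\kappa l}(1-e^{-\kappa})=\bar F(2\eta)(1-e^{-\kappa})\phi(l).$$
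For large $n$ we have $n\lambda\bar F(2\eta)(1-e^{-\kappa})\ge d/2$. On $G^c$ we have $\phi(J(-2\eta))\le\varepsilon^{-2}$. Therefore
$$\mathbb E[\kappa J(s);G^c]\le\mathbb E[\phi(J(-\eta));G^c]\le\varepsilon^{-2}e^{-d\eta/2}\le\varepsilon^2$$
by (3.3). The second claim follows from (4.2) on $(-2\eta,-\eta]$, since $k=o(n\eta)$.

(b) On $G$ we have $V(-2\eta)=0$, because $J$ is nonincreasing and $V$ cannot increase while $J\ge k$. Continue $(J,V)$ beyond time $0$ with fictitious steps until $J=0$. In such a step at level $l$, increase $V$ with probability $(p(l)-p(k))^+$ and decrease $J$ with probability $1-p(l)$.

Let $\Gamma_l$ be the number of increases of $V$ at level $l$, and set $\Sigma_i=\sum_{i\le l<k}\Gamma_l$. The bounds on $V(s)$ follow from this definition.

At every step at level $l<k$, the ratio of the conditional probabilities of the two moves lies in $[\mu_l^-,\mu_l^+]$. The next move is thus an increase of $V$ with conditional probability between $\mu_l^-/(1+\mu_l^-)$ and $\mu_l^+/(1+\mu_l^+)$. Given the history on reaching level $l$, the variable $\Gamma_l$ therefore lies stochastically between the two geometric laws. Apply this successively for $l=k-1,\dots,i$. ∎

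The next lemma shows that little idleness occurs above the near fixed point. For $\delta\in(0,1)$ define
$$h_\delta=(1+\delta)g(\delta\Delta)+1/\kappa.$$
Since $1-e^{-\delta x}\ge\delta(1-e^{-x})$, there is a constant $C_\delta$ such that
$$h_\delta\le(1+\delta)nw^*+C_\delta n/d. \tag{4.4}$$

**Lemma 4.2.** We have $\mathbb E[I(0);Q(0)>h_\delta]\le(\delta+o(1))\Delta$.

*Proof.* Write $g_0=g(\delta\Delta)$. For $i\ge\delta\Delta+2$, (4.3) gives
$$h_\delta-\mathbb E\Sigma_i^+\ge\delta g_0/2+1/\kappa\ge(2\delta g_0/\kappa)^{1/2}.$$
It also gives $\sum_{i\ge\delta\Delta+2}\operatorname{Var}\Sigma_i^+\le2g_0/\kappa$. By Lemma 4.1(b) and Chebyshev's inequality,
$$\sum_{i\ge\delta\Delta+2}\mathbb P(G,\ I(0)\ge i,\ Q(0)>h_\delta)\le\sum_{i\ge\delta\Delta+2}\mathbb P(\Sigma_i^+>h_\delta)\le1/\delta.$$
The smaller values of $i$ contribute at most $\delta\Delta+2$. By Lemma 4.1(a), the event $G^c$ contributes at most $\varepsilon^2/\kappa\le\varepsilon\Delta$. ∎

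**Lemma 4.3.** Let $0<x\le\eta$ depend on $n$ in such a way that $dx\to\infty$. For every $\delta\in(0,1)$,
$$\mathbb P(Q(0)>(1+\delta)nx)-o(1)\le\mathbb P(w>x)\le\mathbb P(Q(0)>(1-\delta)nx)+o(1).$$

*Proof.* For $v>0$ we have $\kappa\mathbb E\Sigma^+_{\lceil v/\kappa\rceil}\le2/(1-e^{-v})$. Lemma 4.1 and Markov's inequality give, for $s\in[-\eta,0]$ and $K>0$,
$$\mathbb P(\kappa J(s)\ge v,\ \kappa V(s)\ge K)\le\frac2{K(1-e^{-v})}+\frac{\varepsilon^2}v. \tag{4.5}$$

The following statements hold outside events of vanishing probability. If $Q(0)\le(1-\delta)nx$, then (4.2) gives $J(-x)\ge\delta nx/2$, so that $p(J(-x))\le e^{-\delta dx/2}$. If $Q(0)>(1+\delta)nx$, then $V(-x)\ge\delta nx/2$, since each arrival raises $V$ by at most one. In that case (4.5) gives $\kappa J(-x)<v$, and so $p(J(-x))\ge1-v$. Now use (4.1) and let $v\to0$. ∎

We can now make (1.1) precise. Put $\hat X=(Q-I)/\Delta$.

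**Lemma 4.4.** Suppose that $d\varepsilon\to a\in(0,\infty]$. Then
$$\mathbb E\,|Q(0)/\Delta-\psi_a(\hat X(0))|\to0. \tag{4.6}$$
If $a<\infty$, then for each $u\ge0$,
$$\mathbb P(dw>u)=\mathbb E\big[(1+e^{u-d\varepsilon\hat X(0)})^{-1}\big]+o(1). \tag{4.7}$$

*Proof.* Suppose first that $a=\infty$. At time $0$,
$$Q-(Q-I)^+=Q\wedge I\le h_\delta+I\mathbf 1\{Q>h_\delta\}.$$
By (4.4), $h_\delta=o(\Delta)$. Thus (4.6) follows from Lemma 4.2, because $\delta$ is arbitrary.

Now let $a<\infty$. Then $\kappa=d\varepsilon/\Delta\to0$ and $\kappa k\to\infty$. For fixed $v>0$, (3.2) and dominated convergence give
$$\kappa\,\mathbb E\Sigma^\pm_{\lceil v/\kappa\rceil}\to\int_v^\infty\frac{dy}{e^y-1}=-\log(1-e^{-v}).$$
The variances of $\kappa\Sigma^\pm_{\lceil v/\kappa\rceil}$ are $O(\kappa)$, by (4.3) and $\mu_l^-\le\mu_l^+$. The sequence $e^{-\kappa\Sigma_i}$ is monotone in $i$ and takes values in $[0,1]$. Hence
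$$\mathbf 1_G\sup_{i\ge0}|e^{-\kappa\Sigma_i}+e^{-\kappa i}-1|\to0\quad\text{in probability}.$$
Combine this with Lemma 4.1, whose part (a) handles $G^c$. For deterministic $s\in[-\eta,0]$ we obtain
$$e^{-\kappa J(s)}+e^{-\kappa V(s)}\to1\quad\text{in probability}. \tag{4.8}$$

Take $s=-u/d$. By (4.2), $\kappa(J(s)-V(s))=u-d\varepsilon\hat X(0)+o_P(1)$. Together with (4.8), this gives
$$e^{-\kappa J(s)}=(1+e^{u-d\varepsilon\hat X(0)})^{-1}+o_P(1).$$
Then (4.7) follows from (3.2) and (4.1).

Finally, at time $0$,
$$\kappa\big(Q-\psi_\kappa(Q-I)\big)=-\log(e^{-\kappa I}+e^{-\kappa Q}).$$
This tends to zero in probability, and its absolute value is at most $\log2+\kappa(Q\wedge I)$. On $G$ we have $\kappa(Q\wedge I)\le1+\kappa\Sigma_{\lceil1/\kappa\rceil}$, which is bounded in $L^2$. Also $\mathbb E[\kappa I;G^c]\to0$. The convergence therefore holds in $L^1$. Since $\psi_\kappa(\Delta x)=\Delta\psi_{d\varepsilon}(x)$ and $\psi_{d\varepsilon}\to\psi_a$ uniformly, (4.6) follows. ∎

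## 5. Preliminary Estimates in Stationarity

All processes in this section are measurable and jointly stationary. Relations between them hold a.s. at each fixed time, and we omit the time argument.

Call $Z$ *admissible* if $\int\mathbb E|Z(0)-Z(-x)|\,F(dx)<\infty$. Integrable processes are admissible. So is $Q$, because $\mathbb E|Q(0)-Q(-x)|\le2nx$.

Let $0=t_0>t_1>\cdots$ have i.i.d. gaps of law $F$, independent of everything else. For an integrable process $f$ and $m\in\mathbb N$, put
$$\gamma_m=1-\frac1m,\qquad \|f\|_m=\mathbb E\max_{j\le m}\Big|\sum_{l<j}f(t_l)\Big|.$$

**Lemma 5.1.**

(a) If $Z$ is admissible, then $\mathbb E[Z^+-\mathcal TZ^+]=0$.

(b) If $Z$ is integrable and $Z\le(f+\gamma_m\mathcal TZ)^+$, then $\mathbb EZ\le2\|f\|_m$.

(c) Let $Z$ be admissible, let $e\ge0$ be a process and let $b>0$. Suppose that $Z-\mathcal TZ\le f+e-b$ on $\{Z>0\}$. Then for all $m$ and all $y>0$,
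$$\mathbb P(Z>y)\le\frac{\mathbb Ee}b+2\|f\|_m\Big(\frac1{mb}+\frac1y\Big).$$

*Proof.* (a) By stationarity, $Z^+(0)\wedge K-Z^+(-x)\wedge K$ has mean zero. It is dominated by $|Z(0)-Z(-x)|$. Integrate against $F$ and let $K\to\infty$.

(b) Let $\tau$ be an independent geometric variable on $\{1,2,\dots\}$ with mean $m$. Define
$$Y(t)=\mathbb E\Big[\max_{0\le j\le\tau}\sum_{l<j}f(t+t_l)\,\Big|\,f\Big].$$
Conditioning on the first step gives $Y\ge(f+\gamma_m\mathcal TY)^+$. Splitting the sum into blocks of length $m$ gives
$$\mathbb EY\le\mathbb E\lceil\tau/m\rceil\,\|f\|_m\le2\|f\|_m.$$
Under the hypothesis of (b), $(Z-Y)^+\le\gamma_m\mathcal T(Z-Y)^+$. Taking expectations shows that $Z\le Y$.

(c) Let $Y$ be as above and put $Z'=Z-Y$. We have $Y\ge0$ and $Y-\mathcal TY\ge f-m^{-1}\mathcal TY$. Therefore
$$(Z')^+-\mathcal T(Z')^+\le(Z'-\mathcal TZ')\mathbf 1\{Z'>0\}\le e+m^{-1}\mathcal TY-b\,\mathbf 1\{Z'>0\}.$$
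By (a), $b\,\mathbb P(Z>Y)\le\mathbb Ee+\mathbb EY/m$. Markov's inequality for $Y$ completes the proof. ∎

The next lemma is proved in Appendix A.

**Lemma 5.2.** For $A>0$ let $m(A)=\lceil An/\Delta^2\rceil$.

(a) We have
$$\lim_{A\to\infty}\limsup_{n\to\infty}\frac{\|N\|_{m(A)}+\|M\|_{m(A)}}{m(A)\Delta}=0.$$

(b) If $w\to0$ in probability, then $\mathbb E|M|=o(\sqrt n)$, and $\|M\|_{m(A)}=o(m(A)\Delta)$ for each $A$.

(c) We have $\lim_{m\to\infty}\sup_n\|N\|_m/(m\sqrt n)=0$.

**Lemma 5.3.** For each $\delta\in(0,1)$,
$$\lim_{A\to\infty}\limsup_{n\to\infty}\mathbb P(Q>h_\delta+An/\Delta+\Delta)\le\delta.$$

*Proof.* By (3.4), Lemma 5.1(c) applies to $Z=Q-h_\delta$ with
$$f=N+M,\qquad e=I\mathbf 1\{Q>h_\delta\}+|r|,\qquad b=\Delta.$$
Take $m=m(A)$ and $y=m\Delta\le An/\Delta+\Delta$, and use Lemmas 4.2 and 5.2(a). ∎

## 6. Proof of Theorem 2.3

(a) The definition of $J$ and identity (4.1) need no asymptotic assumption. The process $J$ decreases at rate at most $n\lambda(1-p(J))\le dJ$. Hence $\Delta=\mathbb EJ(0)\ge e^{-dx}\mathbb EJ(-x)$. By (3.1) and (4.1),
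$$\mathbb P(w\le x)\le\kappa\,\mathbb EJ(-x)\le d\varepsilon e^{dx}.$$

If $d\varepsilon\to0$, then $dw^*=\log(1/(d\varepsilon))+o(1)$. In that case the bound implies
$$\mathbb P(w\le(1-\delta)w^*)\to0\qquad\text{for every }\delta\in(0,1). \tag{6.1}$$

(b) Suppose that (2.1) holds. By (3.3) and (4.4), $h_\delta+An/\Delta+\Delta=O(n\eta^2)$. Lemma 5.3 then gives $Q/(n\eta)\to0$ in probability. Lemma 4.3 with $x=\eta$ shows that $\mathbb P(w>\eta)\to0$.

If (2.1) fails, then $d\le C\log(1/\varepsilon)$ along a subsequence, for some $C$. Along it, part (a) gives $\mathbb P(w\le1/(2C))\to0$.

(c) Under the hypotheses, each of $n/d$, $n/\Delta$ and $\Delta$ is $o(nw^*)$. By (4.4) and Lemma 5.3,
$$\limsup_n\mathbb P(Q>(1+2\delta)nw^*)\le\delta.$$
Lemma 4.3 with $x=(1+3\delta)w^*$ gives $\limsup_n\mathbb P(w>(1+3\delta)w^*)\le\delta$. Since $\delta$ is arbitrary, this and (6.1) prove the claim. ∎

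## 7. Proof of Theorem 2.5

Write $\psi=\psi_a$. For an integrable stationary process $\zeta$ and $b>0$, let $X^{b,m}[\zeta]$ be the integrable stationary solution of the discounted equation
$$X^{b,m}=\zeta-b+\gamma_m\mathcal T\psi(X^{b,m}).$$
The right side is a contraction in $L^1$, so the solution is unique. It is the increasing limit of the Picard iterates started from $\zeta-b$.

Induction on these iterates shows that $X^{b,m}[\zeta]$ is nondecreasing in $m$ and in $\zeta$, and is convex and decreasing in $b$. It also gives the pathwise bound
$$|X^{b,m}[\zeta]-X^{b,m}[\zeta']|\le\sum_{l\ge0}\gamma_m^l\,\mathcal T^l|\zeta-\zeta'|. \tag{7.1}$$

**Lemma 7.1.** Suppose that $\tilde X=\zeta-1+\mathcal T\psi(\tilde X)+e$, where all processes are jointly stationary and $\psi(\tilde X)$ is admissible. Then for $\theta\in(0,1)$,
$$\theta\,\mathbb P(\tilde X>X^{1-\theta,m}[\zeta])\le\mathbb E|e|+m^{-1}\mathbb E\psi(X^{1-\theta,m}[\zeta]),$$
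$$\theta\,\mathbb P(\tilde X<X^{1+\theta,m}[\zeta])\le\mathbb E|e|.$$

*Proof.* Let $X'=X^{1-\theta,m}[\zeta]$ and $Z=(\psi(\tilde X)-\psi(X'))^+$. On $\{\tilde X>X'\}$,
$$Z\le\tilde X-X'\le-\theta+|e|+\mathcal TZ+m^{-1}\mathcal T\psi(X').$$
Elsewhere $Z=0$. Hence
$$Z-\mathcal TZ\le|e|+m^{-1}\mathcal T\psi(X')-\theta\,\mathbf 1\{\tilde X>X'\},$$
and Lemma 5.1(a) gives the first bound.

For the second, take $X''=X^{1+\theta,m}[\zeta]$ and $Z=(\psi(X'')-\psi(\tilde X))^+$. The same argument gives $Z-\mathcal TZ\le|e|-\theta\,\mathbf 1\{X''>\tilde X\}$. ∎

We also use the classical fact that $N/\sqrt n\Rightarrow\xi$, locally uniformly. The finite dimensional distributions converge by the central limit theorem for Poisson variables. Tightness, with continuous limits, holds because both the arrivals and the departures of a stationary $M/GI/\infty$ queue form Poisson processes. Fatou's lemma and Lemma 5.2(c) then give $\|\xi\|_m/m\to0$.

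*Proof of Proposition 2.4.* Write $X^{b,m}=X^{b,m}[\sigma\xi]$. Choose $h\ge0$ such that $\psi(x)\le\max(h,x+b/2)$ for all $x$. Then $Z=(\psi(X^{b,m})-h)^+$ satisfies
$$Z\le(\sigma\xi-b/2+\gamma_m\mathcal TZ)^+.$$
Lemma 5.1(b) gives
$$m^{-1}\mathbb E\psi(X^{b,m})\to0\qquad(m\to\infty). \tag{7.2}$$
Lemma 5.1(c) gives, for every $m'$ and $y$,
$$\mathbb P(Z>y)\le2\sigma\|\xi\|_{m'}\Big(\frac2{m'b}+\frac1y\Big).$$
This bound does not depend on $m$. Letting $y\to\infty$ and then $m'\to\infty$ shows that $X^b=\lim_mX^{b,m}$ is a.s. finite for every $b>0$. It is convex in $b$, and therefore continuous in $b$.

Interchanging increasing limits identifies $X=X^1$ with the limit of the iterates of (2.2). By monotone convergence $X$ solves (2.2). It is minimal because every solution dominates all the iterates. By Lemma 7.1 with $e=0$ and (7.2), an integrable jointly stationary solution lies between $X^{1+\theta}$ and $X^{1-\theta}$ for every $\theta$. It therefore equals $X$.

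Finally, write $\xi(t)=\xi(0)\int_{|t|}^\infty\bar F(x)\,dx+\xi^\perp(t)$, where $\xi^\perp$ is independent of $\xi(0)$. If $\sigma>0$ and $\xi^\perp$ is fixed, then $X(0)$ is strictly increasing in $\xi(0)$ wherever it is finite. Thus its law has no atoms. ∎

*Proof of Theorem 2.5.* The hypotheses imply Condition 2.1 and (2.1), so $w\to0$ in probability by Theorem 2.3(b). By (3.4), (4.6) and Lemma 5.2(b),
$$\hat X=N/\Delta-1+\mathcal T\psi(\hat X)+e,\qquad \mathbb E|e|\to0.$$
The process $\psi(\hat X)$ is admissible, since it differs from $Q/\Delta$ by an integrable process.

Use a Skorohod representation in which $N/\Delta\to\sigma\xi$ locally uniformly. The second moments are bounded, so the convergence also holds in $L^1$ at each fixed time. By (7.1) and dominated convergence, $X^{b,m}[N/\Delta](t)\to X^{b,m}(t)$ in $L^1$ for all $b$, $m$ and $t$.

Let $\phi$ be a bounded continuous nondecreasing function of finitely many coordinates of a path. Apply Lemma 7.1, let $n\to\infty$, and then let $m\to\infty$ using (7.2). This gives
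$$\mathbb E\phi(X^{1+\theta})\le\liminf_n\mathbb E\phi(\hat X)\le\limsup_n\mathbb E\phi(\hat X)\le\mathbb E\phi(X^{1-\theta}).$$
Letting $\theta\to0$ shows that the finite dimensional distributions of $\hat X$ converge to those of $X$. By (4.6), $I/\Delta=\psi(-\hat X)+o_P(1)$, which proves the first assertion.

For $a<\infty$, both assertions about $w$ follow from (4.7).

Let $a=\infty$. Then $Q(0)/\Delta\Rightarrow X(0)^+$, and Lemma 4.3 with $x=u\varepsilon$, $u>0$, gives $w/\varepsilon\Rightarrow X(0)^+$. It remains to find the limit of $\mathbb P(w>0)=\mathbb Ep(I(0))$. On $\{\hat X(0)<-\delta\}$ we have $p(I(0))\le e^{-\delta d\varepsilon}\to0$. On $\{\hat X(0)>\delta\}$ we have $p(I(0))\to1$ in probability, by (4.5) and (3.1). The law of $X(0)$ has no atom at zero, by Proposition 2.4 if $\sigma>0$ and because $X=-1$ if $\sigma=0$. The claim follows. ∎

## 8. Proof of Theorem 2.7

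Put $z=d/\Delta$ and $\ell=n/\Delta^2$. Then $\ell$ is bounded away from zero, $d\varepsilon=z/\ell$, and
$$z^{-1}\log(\ell/z)\le\Delta w^*\le z^{-1}\log(1+\ell/z). \tag{8.1}$$

*Part (b).* Here $z\ll\log(2+\ell)$. Hence $d\varepsilon\to0$, and $\ell/z\ge\sqrt{2+\ell}$ for large $n$. By (8.1), $\Delta w^*\to\infty$. The claim follows from (6.1).

*Part (a).* Now $z\gg\log(2+\ell)$. Then (2.1) holds, because $1/\varepsilon=\Delta\ell$. By (4.4) and (8.1), $h_\delta=o(n/\Delta)$ for each $\delta$.

Lemma 5.3 shows that $\Delta Q/n$ is tight. By Lemma 4.3 with $x=u/\Delta$, $u>0$, the variables $\Delta w$ are also tight, and the Lévy distance between the laws of $\Delta w$ and $\Delta Q/n$ tends to zero. These conclusions apply in particular to $d=n$. It therefore suffices to approximate $Q$ by a process whose law does not depend on $d$.

Fix $A$ and put $m=m(A)$, so that $m\Delta=O(n/\Delta)$. For $b>0$ let $Y^b$ be the integrable stationary solution of
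$$Y^b=(N-b\Delta+\gamma_m\mathcal TY^b)^+.$$
As in Section 7, it exists and is convex and nonincreasing in $b$. By Lemma 5.1(b), $\mathbb EY^b\le2\|N\|_m$.

Let $\theta>0$ and $Z=Y^{1+\theta}-Q$. On $\{Z>0\}$ we have $Y^{1+\theta}>0$, so (3.4) gives
$$Z-\mathcal TZ\le-M+|r|-\theta\Delta.$$
By Lemmas 5.1(c) and 5.2(b),
$$\mathbb P(Q<Y^{1+\theta}-\theta n/\Delta)\to0. \tag{8.2}$$

Next let $\theta<1/2$, $\delta=\theta^2$ and $Z=Q-h_\delta-Y^{1-\theta}$. On $\{Z>0\}$,
$$Z-\mathcal TZ\le M+\big(I\mathbf 1\{Q>h_\delta\}+|r|+m^{-1}\mathcal TY^{1-\theta}\big)-\theta\Delta.$$
The same two lemmas and Lemma 4.2 give
$$\limsup_n\mathbb P(Q>Y^{1-\theta}+2\theta n/\Delta)\le\theta+\frac2\theta\limsup_n\frac{\|N\|_m}{m\Delta}. \tag{8.3}$$

By convexity and nonnegativity, $Y^{1-\theta}-Y^{1+\theta}\le4\theta Y^{1/2}$. Moreover, Lemma 5.1(c) gives, for every $m'$ and whatever the value of $A$,
$$\mathbb P(Y^{1/2}>m'\Delta)\le\frac{6\|N\|_{m'}}{m'\Delta}.$$

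Given $\rho>0$, first take $m'=m(A')$ with $A'$ large, then take $\theta$ small, and finally take $A$ large. By Lemma 5.2(a), (8.2) and (8.3), these choices can be made so that
$$\limsup_n\mathbb P(|Q-Y^1|>\rho n/\Delta)\le\rho.$$
Neither the choices nor the law of $Y^1$ depend on $d$. This proves (a).

*Nondegeneracy.* Take $d=n$ and $A=1$, and let $\nu=\sum_{l\ge0}\gamma_m^lF^{*l}$. Iterating the equation for $Y^b$ with $b=2$ gives
$$Y^2(0)\ge\Theta-2m\Delta,\qquad \Theta=\int N(-y)\,\nu(dy).$$
The variable $\Theta$ is the compensated Poisson integral of $u(s,x)=\nu\{y:s\le-y<s+x\}$, with intensity $n\lambda\,ds\,F(dx)$.

The measure $\nu$ has mass $m$ and first moment at most $m^2$, so $\nu[0,2m]\ge m/2$. Hence
$$\int_{-3m}^0\int u(s,x)\,F(dx)\,ds\ge\frac m2\,\mathbb E[S\wedge1].$$
The Cauchy–Schwarz inequality gives $\operatorname{Var}\Theta\ge cnm\ge c'(m\Delta)^2$ for constants $c,c'>0$. Since $0\le u\le m=o(\sqrt{nm})$, the standardized $\Theta$ is asymptotically normal. Thus $\liminf_n\mathbb P(\Theta>4m\Delta)>0$.

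By (8.2) with $\theta=1$, we obtain $\liminf_n\mathbb P(Q\ge n/\Delta)>0$. Lemma 4.3 now shows that no subsequence of $\Delta w^{\mathrm c}$ tends to zero in probability. ∎

*Proof of Corollary 2.8.* Let $X_a$ be the minimal solution of (2.2) with $\sigma=1/\beta$, and put $\mathcal W_a=(X_a(0)+L/a)^+$. By Theorem 2.5, $w_n^{\mathrm c}/\varepsilon_n\Rightarrow\mathcal W_\infty$. The same holds for $w_n/\varepsilon_n$ if $d_n/\sqrt n\to\infty$.

Otherwise, $d_n\varepsilon_n\to a\in[0,\infty)$ along a subsequence. If $a=0$, then $\sqrt n\,w_n\to\infty$ along it, by Theorem 2.7(b). If $a>0$, then $w_n/\varepsilon_n\Rightarrow\mathcal W_a$ along it, and we must show that $\mathcal W_a$ and $\mathcal W_\infty$ have different laws.

Since $\psi_a>\psi_\infty$, we have $X_a\ge X_\infty$. Consequently
$$\mathcal W_a-\mathcal W_\infty\ge-|L|/a,\qquad \mathbb E[\mathcal W_a-\mathcal W_\infty\mid\xi]=\psi_a(X_a(0))-X_\infty(0)^+>0.$$
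If the laws were equal, $\mathcal W_a\wedge K-\mathcal W_\infty\wedge K$ would have mean zero for every $K$. Fatou's lemma would then give $\mathbb E[\mathcal W_a-\mathcal W_\infty]\le0$, a contradiction. ∎

## Appendix A. Proof of Lemma 5.2

Let $q_i=\mathbb E\bar F(-t_i)$, and let $\omega=\mathbb E[w\wedge S]$ with $S$ independent of $w$. The renewal function grows at most linearly, so $\sum_iq_i<\infty$. Also,
$$q_i\le\bar F(i/2)+\mathbb P(-t_i<i/2),$$
and the last term decays exponentially. Hence $\sum_i\sqrt{q_i}<\infty$ if $\mathbb ES^q<\infty$ for some $q>2$.

We claim that there is an absolute constant $C$ such that, for all $m$ and all $i_0\in\{0,1,\dots,\infty\}$,
$$\|M\|_m\le C\sqrt{nm}\sum_{i<i_0}\sqrt{q_i\wedge\omega}+Cm\Big(n\sum_{i\ge i_0}q_i\wedge\omega\Big)^{1/2}. \tag{A.1}$$
We also claim the same bound for $N$, with $q_i$ in place of $q_i\wedge\omega$.

These bounds imply the lemma. For $m=m(A)$ we have $\sqrt{nm}/(m\Delta)\le A^{-1/2}$. For (a) and (b), take $i_0=\infty$ under the moment assumption, and take $i_0$ large and fixed when $\sqrt n/\Delta$ is bounded. In (b), use $\omega\to0$ and dominated convergence. The bound on $\mathbb E|M|$ is the case $m=1$, $i_0=0$. For (c), let $m\to\infty$ and then $i_0\to\infty$.

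*Two orders of revelation.* It suffices to prove (A.1) for the sums restricted to jobs arriving after time $-T$, and then to let $T\to\infty$. Condition on the history up to time $-T$, on all arrival times and ranks, and on $(t_l)$.

The service times can be revealed in order of arrival. In this order $\alpha_j$ is known before $S_j$ is revealed.

They can also be revealed in order of service start, with ties broken by arrival. Indeed, a job with $\alpha_j\ge t$ moves the emptying time of its server to a value above $t$. Values above $t$ affect neither the ranks nor the values of emptying times that are at most $t$. Its service time therefore has no effect on the service starts up to time $t$. Thus the identity and start time of the next job to start are determined by the service times already revealed.

In either order, each new service time has conditional law $F$.

*Decomposition by lags.* Let $B_l=(t_{l+1},t_l]$. Then
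$$M(t_l)=\sum_{i\ge0}\big(H^1_{l,i}+H^2_{l,i}-H^3_{l,i}\big),$$
where, with $B=B_{l+i}$,
$$H^1_{l,i}=\sum\nolimits'_{a_j\in B,\ \alpha_j\in B}\big[\chi_j(t_l-a_j)-\chi_j(t_l-\alpha_j)\big],$$
$$H^2_{l,i}=\sum\nolimits'_{a_j\in B,\ \alpha_j\notin B}\chi_j(t_l-a_j),\qquad H^3_{l,i}=\sum\nolimits'_{a_j\notin B,\ \alpha_j\in B}\chi_j(t_l-\alpha_j).$$
The summands are martingale differences, in arrival order for $H^1$ and $H^2$ and in start order for $H^3$.

Each summand has conditional variance at most $\bar F(t_l-t_{l+i})$. Arrivals and service starts both have intensity $n\lambda$, and the length of $B$ has mean one and is independent of $t_l-t_{l+i}$. Hence $\mathbb E(H^c_{l,i})^2\le nq_i$ for $c=1,2,3$.

By Campbell's formula, the expected number of terms in each of $H^2_{l,i}$ and $H^3_{l,i}$ is at most $n\mathbb E[w\wedge|B|]=n\omega$. The same formula gives
$$\mathbb E(H^1_{l,i})^2\le n\,\mathbb E\int_0^\infty\big(\bar F(u)-\bar F(u+w)\big)\,du=n\omega.$$
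Thus $\mathbb E(H^c_{l,i})^2\le n(q_i\wedge\omega)$ in all three cases.

For fixed $c$ and $i$, the variables $H^c_{m-1,i},\dots,H^c_{0,i}$ are martingale differences in this order. Doob's inequality gives
$$\mathbb E\max_{j\le m}\Big|\sum_{l<j}H^c_{l,i}\Big|\le4\sqrt{nm(q_i\wedge\omega)}.$$
For fixed $c$ and $l$, the variables $H^c_{l,i}$ are orthogonal, so
$$\mathbb E\Big|\sum_{i\ge i_0}H^c_{l,i}\Big|\le\Big(n\sum_{i\ge i_0}q_i\wedge\omega\Big)^{1/2}.$$
Use the first bound for $i<i_0$, and the second for each $l<m$. This proves (A.1).

For $N$, condition only on $(t_l)$. Decompose $N(t_l)$ into the centered Poisson counts of jobs with $a_j\in B_{l+i}$ and $a_j+S_j>t_l$. Counts from different blocks are independent, and each has expected conditional variance at most $nq_i$. The last two estimates therefore apply with $q_i$ in place of $q_i\wedge\omega$. ∎
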